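\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\fr}{\mathfrak}
\newcommand{\op}{\operatorname}
\newcommand{\C}{\mathbb C}
\newcommand{\Bun}{\op{Bun}}
\newcommand{\Op}{\op{Op}}
\newcommand{\Hitch}{\op{Hitch}}
\newcommand{\Nilp}{\op{Nilp}}
\newcommand{\Res}{\op{Res}}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Opers and the quantum Hitchin system of a singular curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a reduced projective Gorenstein curve over $\C$ with ample dualizing sheaf, and let $G$ be a simple adjoint group. We construct a commutative algebra of twisted differential operators on $\Bun_G$ whose symbols are exactly the Hitchin Hamiltonians of $X$, and we identify its spectrum with a space of opers on $X$. The local input is an extension of the Feigin--Frenkel theorem to Gorenstein curve singularities. We also compute the dimension of the global nilpotent cone. Outside five small types, it is the expected one precisely when $X$ is nodal.
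\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The theorem of Beilinson and Drinfeld}
The quantization of Hitchin's integrable system is the most explicit source of automorphic $\D$-modules in the geometric Langlands theory.

\subsubsection{}
Let $X$ be a smooth projective curve of genus $g\ge2$. Let $G$ be a simple adjoint group whose basic invariants have degrees $d_1=2,\dots,d_\ell$. Evaluating these invariants on Higgs fields gives the Hitchin map
\begin{equation}\label{eq-hitchin}
T^*\Bun_G\longrightarrow\Hitch(X):=\bigoplus_i H^0(X,\omega_X^{d_i}).
\end{equation}
Its zero fiber $\Nilp$ is the global nilpotent cone.

\subsubsection{}
Let $\D$ denote differential operators on half-densities on $\Bun_G$. Beilinson and Drinfeld \cite{BD} lift \eqref{eq-hitchin} to a homomorphism
$$
h_X:\C[\Op(X)]\longrightarrow\Gamma(\Bun_G,\D),
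$$
where $\Op(X)$ is the space of opers for the Langlands dual Lie algebra $\check{\fr g}$. An oper $\chi$, with maximal ideal $\fr m_\chi$, then defines a $\D$-module $\mathcal M_\chi:=\D/\D\, h_X(\fr m_\chi)$. It is holonomic because $\Nilp$ is Lagrangian \cite{La,Fa,Gi}. See \cite{EL} for a recent account.

\subsection{What happens when the curve is singular?}
From now on $X$ is a connected, reduced, projective Gorenstein curve over $\C$ whose dualizing sheaf $\omega_X$ is ample. Stable curves and reduced plane curves of degree at least $4$ are examples. We do not assume that the singularities are planar or smoothable.

\subsubsection{}
The stack $\Bun_G$ is still smooth of dimension $(g-1)\dim G$, where $g$ is the arithmetic genus. The map \eqref{eq-hitchin} is still defined, and $\dim\Hitch(X)=\dim\Bun_G$. For singular rational curves, this classical system was studied by Nekrasov \cite{Ne} and by Chervov and Talalaev \cite{CT}.

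\subsubsection{}
The problem is to quantize it. One wants a commutative algebra of differential operators whose associated graded algebra is $\C[\Hitch(X)]$, a description of its spectrum, and a criterion for the resulting $\D$-modules to behave as in the smooth case.

\subsection{What do we prove?}
The tangent sheaf of $X$ need not be locally free. However, $\omega_X^{-1}$ is a line bundle which acts on $\mathcal O_X$ by derivations, so it is a Lie algebroid. We define $\Op(X)$ using connections along this Lie algebroid. It is an affine space over $\Hitch(X)$, so $\C[\Op(X)]$ is filtered, and a function $F$ has a leading term $\sigma(F)\in\C[\Hitch(X)]$.

\begin{main}\label{thm-A}
There is a canonical homomorphism of algebras
$$
h_X:\C[\Op(X)]\longrightarrow\Gamma(\Bun_G,\D)
$$
with the following property. If $F$ has degree $n$, then $h_X(F)$ has order exactly $n$, and its symbol is the pullback of $\sigma(F)$ along \eqref{eq-hitchin}. In particular, $h_X$ is injective.
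\end{main}

\subsubsection{}
Let $O$ be the completed local ring at a point $x\in X$, with normalization $\widetilde O$ and total ring of fractions $K$. Let $\widehat{\fr g}_K$ be the central extension of $\fr g\otimes K$ at the critical level. Let $\mathbb V_O$ be the $\widehat{\fr g}_K$-module induced from the trivial representation of $\fr g\otimes O$.

\begin{main}\label{thm-B}
The action of the center gives an isomorphism of filtered algebras
$$
\C[\Op(O)]\xrightarrow{\ \sim\ }\op{End}_{\widehat{\fr g}_K}(\mathbb V_O).
$$
\end{main}

For $O=\C[\![z]\!]$ this is the theorem of Feigin and Frenkel \cite{FF}, which we use.

\subsubsection{}
Let $\B$ be the flag variety of $G$. Write $\op{mod}_G(x)$ for the modality of the action of $G(O)$ on $\B(\widetilde O)$, that is, the largest number of parameters in a family of orbits (see \S\ref{sec-modality}).

\begin{main}\label{thm-C}
We have
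\begin{equation}\label{eq-dimension}
\dim\Nilp=\dim\Bun_G+\sum_{x\in X}\op{mod}_G(x).
\end{equation}
If the sum vanishes, then:
\begin{itemize}
\item the Hitchin map is flat, and $\D$ is flat over $\C[\Op(X)]$;
\item every $\mathcal M_\chi$ is holonomic with characteristic cycle $[\Nilp]$, and is nonzero on every component of $\Bun_G$.
\end{itemize}
The sum vanishes if $X$ is nodal. If $G$ is not of type $A_1$, $A_2$, $A_3$, $A_4$ or $B_2$, it vanishes only if $X$ is nodal.
\end{main}

Here smooth curves count as nodal. We also show that the maps $h_X$ form a family over $\overline{\mathcal M}_g$ (Corollary \ref{cor-family}).

\begin{rem}
For smooth $X$, it is also proved in \cite{BD} that $h_X$ accounts for all global operators on each component of $\Bun_G$. We make no such claim for singular $X$, and we do not discuss Hecke functors.
\end{rem}

\subsection{Plan of the proofs}
Opers are defined in \S\ref{sec-opers}. Theorem \ref{thm-B} is proved in \S\ref{sec-local}, Theorem \ref{thm-A} in \S\ref{sec-global}, and Theorem \ref{thm-C} in \S\ref{sec-cone} and \S\ref{sec-stable}.

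\subsubsection{The difficulty}
The Feigin--Frenkel center supplies commuting operators with the right symbols. The issue is to find the relations among them. A central element whose symbol vanishes for geometric reasons could still act as a nonzero operator of lower order. At a smooth point this is controlled by the vertex algebra structure of the vacuum module, which is not available at a singular point.

\subsubsection{The idea}
We test the relations on Wakimoto modules:
$$
\left\{\begin{array}{c}\text{Lagrangian subspace}\\ O\oplus\omega\subset K\oplus\Omega_K\end{array}\right\}
\leadsto
\left\{\begin{array}{c}\text{$\widehat{\fr g}_K$-modules with a}\\ \text{$\fr g\otimes O$-invariant vector}\end{array}\right\}
\leadsto
\left\{\begin{array}{c}\text{dense subset}\\ \text{of }\Op(O)\end{array}\right\}.
$$
The generator of the Fock module attached to $O\oplus\omega$ fails to be invariant by a term proportional to $2\rho\cdot\dim\widetilde O/O$. The Miura opers for $\omega_X^{-1}$ carry a residue proportional to $\rho\cdot\dim\widetilde O/\fr c$, where $\fr c$ is the conductor. The two cancel because $O$ is Gorenstein.

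\subsection{Singular points vs.~level structures}
The closest earlier results concern smooth curves with level structure. On $\mathbb P^1$ these are the Gaudin models \cite{FFR,ER}, including their irregular versions \cite{FFT}. Zhu \cite{Zh} adapts the construction of \cite{BD} to non-constant group schemes. A singular point can be seen as a level structure on the normalization, for the subgroup $G(O)\subset G(\widetilde O)$. But this subgroup does not come from a group scheme on the normalization, and it may couple several points. Theorem \ref{thm-B} determines the corresponding condition on opers.

Our proof of \eqref{eq-dimension} extends Ginzburg's argument \cite{Gi}, and the list of five types comes from a theorem of Kashin \cite{Ka}. For compactified classical Hitchin systems on nodal curves, see \cite{BBN}.

\section{The space of opers}\label{sec-opers}

In this section we define opers on a singular disc and on $X$, and show that Miura opers are dense among the former. We fix subgroups $T\subset B\subset G$, with unipotent radical $N\subset B$ and positive roots $\Phi^+$.

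\subsection{Singular discs}

\subsubsection{}
Fix $x\in X$. Write $\widetilde O=\prod_p\C[\![z_p]\!]$ and $K=\prod_p\C(\!(z_p)\!)$, where $p$ runs over the branches, and put $z=(z_p)$. Let $\Omega_K=K\,dz$ and $\widetilde\Omega=\widetilde O\,dz$. The symbol $\Res$ denotes the sum of the residues on all branches.

The completed stalk $\omega$ of $\omega_X$ is the annihilator of $O$ under the residue pairing $K\times\Omega_K\to\C$, and $O$ is the annihilator of $\omega$ (see \cite[Chapter IV]{Se}). In particular $\widetilde\Omega\subset\omega$. Since $O$ is Gorenstein, $\omega$ has a generator $\theta$. We write
$$
\theta=dz/e,\qquad \partial=e\,\partial_z,\qquad\delta=\dim\widetilde O/O,\qquad\fr c=\op{Ann}(\widetilde O/O).
$$

\begin{lem}\label{lem-conductor}
We have $\fr c=e\widetilde O$ and $\partial O\subset O$. For $f\in O$,
\begin{equation}\label{eq-residue}
\Res(f\,de/e)=2\delta\, f(x).
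\end{equation}
\end{lem}
\begin{proof}
An element $f\in K$ lies in $\fr c$ if and only if $\Res(f\widetilde O\theta)=0$, that is, $f\theta\in\widetilde\Omega$. Hence $\fr c=e\widetilde O$, and $\partial O\subset\fr c\subset O$. The space $O/\fr c\cong\omega/\widetilde\Omega$ is dual to $\widetilde O/O$, so the orders of vanishing of $e$ on the branches add up to $2\delta$. Finally, $f\in O$ takes the value $f(x)$ on every branch.
\end{proof}

\subsection{Opers along $\omega_X^{-1}$}

\subsubsection{}
The Cartan subalgebra of $\check{\fr g}$ is $\fr t^*$. Let $(p_{-1},2\rho,p_1)$ be a principal $\fr{sl}_2$-triple in $\check{\fr g}$. Choose a basis $p_1,\dots,p_\ell$ of the centralizer of $p_1$ with $[\rho,p_i]=(d_i-1)p_i$. Invariant polynomials on $\check{\fr g}$ and on $\fr g^*$ are both identified with $\C[\fr t^*]^W$. By \cite{Ko}, this algebra has homogeneous generators $P_i$ of degree $d_i$ such that
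$$
P_i\Big(-p_{-1}-\sum_jv_jp_j\Big)=v_i.
$$
We use $P=(P_i)$ to define \eqref{eq-hitchin}.

\subsubsection{}\label{sec-DS}
Let $R$ be a commutative $\C$-algebra with a derivation $\partial$. An \emph{oper} over $(R,\partial)$ is an $\check N(R)$-conjugacy class of operators
$$
\nabla=\partial+p_{-1}+b,\qquad b\in\check{\fr b}\otimes R.
$$
Each class has a unique member with $b=\sum v_ip_i$, and the $v_i\in R$ are differential polynomials in the coefficients of $b$. This is the Drinfeld--Sokolov lemma \cite[\S4.2]{Fr}. Its proof is an induction on the principal grading, and works over any $(R,\partial)$.

For $a\in R^\times$, we identify opers for $\partial$ with opers for $a\partial$ by the rule
\begin{equation}\label{eq-rescale}
\nabla\longmapsto\rho(a)(a\nabla)\rho(a)^{-1}=a\partial+p_{-1}+a\op{Ad}_{\rho(a)}b-(\partial a)\rho.
\end{equation}
If $b=\sum v_ip_i$, the last term is removed by an element of $\exp(Rp_1)$, which fixes every $p_i$. Hence $v_i$ becomes $a^{d_i}v_i$, except that $v_1$ also acquires a summand depending only on $a$.

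\subsubsection{}
We apply this to the local generators $\partial$ of $\omega_X^{-1}$. Opers then form a sheaf on $X$, which is a torsor under $\bigoplus\omega_X^{d_i}$. On the smooth locus it is the usual sheaf of opers. Let $\Op(X)$ be its space of global sections.

Since $X$ is reduced and $\omega_X$ is ample, we have
\begin{equation}\label{eq-vanishing}
H^1(X,\omega_X^{d_i})^*=H^0(X,\omega_X^{1-d_i})=0.
\end{equation}
So $\Op(X)$ is an affine space over $\Hitch(X)$, of dimension $\sum(2d_i-1)(g-1)=\dim\Bun_G$. We filter $\C[\Op(X)]$ by giving degree $d_i$ to the affine functions whose linear part is a functional on the $i$th summand.

\subsubsection{}
Likewise we have affine spaces $\Op(O)\subset\Op(K)$, which the coordinates $v_i$ identify with $O^\ell\subset K^\ell$. Let $\C[\Op(K)]$ be the polynomial algebra generated by the functions
$$
v_i(f):=\Res(fv_i\theta),\qquad f\in K.
$$
Its quotient by the $v_i(f)$ with $f\in O$ is $\C[\Op(O)]$. We filter both algebras as above. Then $\op{gr}\C[\Op(O)]=\C[\Hitch(O)]$, where $\Hitch(O)=\bigoplus\omega^{d_i}$.

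\begin{lem}\label{lem-dense}
A function $Q\in\C[\Op(O)]$ which vanishes on the opers $\partial+p_{-1}-u$, for all $u\in\fr t^*\otimes O$, is zero.
\end{lem}
\begin{proof}
For such an oper, $v_i$ equals $P_i(u)$ plus a polynomial of lower degree in $u$ and its derivatives. So if $Q\ne0$ has degree $n$, the part of degree $n$ of its pullback to $\fr t^*\otimes O$ is $\sigma(Q)\circ P$. The function $\sigma(Q)$ factors through $A^\ell$ for an Artinian quotient $A$ of $O$. The map $P:\fr t^*\otimes A\to A^\ell$ is \'etale at a regular element of $\fr t^*$, hence dominant. Therefore $\sigma(Q)\circ P\neq0$.
\end{proof}

\part*{The local theory}

\section{The vacuum module of a singular disc}\label{sec-local}

In this section we prove Theorem \ref{thm-B}. Classical invariant theory gives the size of $\op{End}(\mathbb V_O)$, and Wakimoto modules locate its spectrum inside $\Op(K)$.

\subsection{Reminder on the critical level}

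\subsubsection{}
The Lie algebra $\widehat{\fr g}_K$ is defined by the cocycle
$$
(a\otimes f,\,a'\otimes f')\longmapsto-\tfrac12\op{Kil}(a,a')\Res(f'df),
$$
which vanishes on $\fr g\otimes\widetilde O$. All our modules are smooth, and the central generator acts on them by $1$. The module $\mathbb V_O$ has a generator $\op{vac}$ and a PBW filtration, with
$$
\op{gr}\mathbb V_O=\op{Sym}(\fr g\otimes K/O)=\C[\fr g^*\otimes\omega].
$$
Evaluation at $\op{vac}$ identifies $\op{End}(\mathbb V_O)$ with the space of $\fr g\otimes O$-invariants in $\mathbb V_O$.

\subsubsection{}
Choose coordinates $y_\alpha$ of weight $-\alpha$, for $\alpha\in\Phi^+$, on the open $N$-orbit in $\B$. Over this orbit, $a\in\fr g$ acts on sections of the line bundle of weight $\nu$ by an operator
$$
\xi_a+\langle\nu,r_a(y)\rangle,\qquad\xi_a=\sum_\alpha\xi_{a,\alpha}(y)\frac{\partial}{\partial y_\alpha},\qquad r_a\in\fr t\otimes\C[y].
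$$
Here the bundle is trivialized by its $N$-invariant section, which has weight $\nu$. The canonical bundle corresponds to $\nu=-2\rho$, so
\begin{equation}\label{eq-divergence}
\op{div}\xi_a=-2\langle\rho,r_a\rangle.
\end{equation}

Let $\mathcal A$ be the Weyl algebra with generators $\beta_\alpha(f)$ and $\gamma_\alpha(\eta)$, linear in $f\in K$ and $\eta\in\Omega_K$, whose nonzero commutators are
$$
[\beta_\alpha(f),\gamma_\alpha(\eta)]=\Res(f\eta).
$$
On each branch, define fields by $\beta_\alpha(f)=\Res f\beta_\alpha(z)dz$ and $\gamma_\alpha(\eta)=\Res\gamma_\alpha(z)\eta$.

\begin{thm}[Feigin--Frenkel]\label{thm-FF}
There is a homomorphism $\mathsf S$ from $\C[\Op(K)]$ to the center of the completed enveloping algebra of $\widehat{\fr g}_K$. It is independent of $z$ and has the following properties.
\begin{enumerate}
\item[(a)] The element $\mathsf S(v_i(f))$ has PBW order at most $d_i$. Its symbol is the function $\varphi\mapsto\Res(fP_i(\varphi/\theta)\theta)$ on $\fr g^*\otimes\Omega_K$.
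\item[(b)] There are polynomials $q_{a,\alpha}$ such that, for every $b\in\fr t^*\otimes K$ and every smooth $\mathcal A$-module, the fields
\begin{equation}\label{eq-wakimoto}
a(z)=\sum_\alpha:\!\xi_{a,\alpha}(\gamma)\beta_\alpha\!:+\sum_\alpha q_{a,\alpha}(\gamma)\,\partial_z\gamma_\alpha+\langle b,r_a(\gamma)\rangle
\end{equation}
define an action of $\widehat{\fr g}_K$. In this module $\mathsf S(F)$ acts by the scalar $F(\partial_z+p_{-1}-b)$.
\end{enumerate}
\end{thm}

For one branch, see \cite{FF}, \cite[\S3.7]{BD} and \cite[Theorems 4.3.6, 6.1.6, 8.3.3]{Fr}. For several branches one applies this to each, since the operators attached to different branches commute.

\subsection{Classical invariants}

\begin{lem}\label{lem-invariants}
Pullback along $P$ identifies $\C[\Hitch(O)]$ with the algebra of $\fr g\otimes O$-invariants in $\C[\fr g^*\otimes\omega]$.
\end{lem}
\begin{proof}
Trivialize $\omega$ by $\theta$. It suffices to treat $\C[\fr g^*\otimes A]$ for an Artinian quotient $A$ of $O$. Let $\kappa:\C^\ell\to\fr g^*$ be a Kostant section of $P$. Its existence shows that the pullback is injective.

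By \cite{Ko}, the map $G\times\C^\ell\to\fr g^*$, $(g,v)\mapsto g\kappa(v)$, is smooth with image the regular locus. So on $A$-points its image is dense in $\fr g^*\otimes A$. Since $G(A)$ is connected, an invariant $F$ agrees with $F\circ\kappa\circ P$ on this image, and hence everywhere.
\end{proof}

\begin{rem}
For truncated polynomial rings $A$, this is known from \cite{RT,MS}.
\end{rem}

\subsection{A Wakimoto module attached to $O$}

\subsubsection{}
The elements $\beta_\alpha(f)$ with $f\in O$ and $\gamma_\alpha(\eta)$ with $\eta\in\omega$ span an open Lagrangian subspace of the space of generators of $\mathcal A$. Let $M_O$ be the quotient of $\mathcal A$ by the left ideal they generate. It is a nonzero smooth $\mathcal A$-module. Denote its generator by $m$.

\begin{prop}\label{prop-wakimoto}
Let $u\in\fr t^*\otimes O$. Let $\widehat{\fr g}_K$ act on $M_O$ by \eqref{eq-wakimoto}, where
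\begin{equation}\label{eq-b}
b\,dz=u\theta-\rho\,de/e.
\end{equation}
Then the center acts through the oper $\partial+p_{-1}-u$, and $\fr g\otimes O$ annihilates $m$.
\end{prop}
\begin{proof}
Formula \eqref{eq-rescale} with $a=e$ takes $\partial_z+p_{-1}-b$ to
$$
\partial+p_{-1}-eb-(\partial_ze)\rho=\partial+p_{-1}-u.
$$
This gives the first assertion.

For the second, we reduce to a finite-dimensional computation. Write $\beta=\beta^++\beta^-$ and $\gamma=\gamma^++\gamma^-$ for the regular and polar parts of the fields. Then
$$
:\!\xi(\gamma)\beta\!:\;=\beta^+\xi(\gamma)+\xi(\gamma)\beta^-.
$$
The coefficients of $\gamma^-$ have the form $\gamma_\alpha(\eta)$ with $\eta\in\widetilde\Omega\subset\omega$. So they annihilate $m$, and they commute with $\beta^-$. Thus we may replace $\gamma$ by $\gamma^+$ in $a(z)m$. Terms which are regular in $z$ have no residue against $f\in O$, and we obtain
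\begin{equation}\label{eq-action}
(a\otimes f)m=\Res f\Big(\sum_\alpha\xi_{a,\alpha}(\gamma^+)\beta^-_\alpha+\langle b,r_a(\gamma^+)\rangle\Big)dz\cdot m.
\end{equation}
Both $e\beta_\alpha^-m$ and $eb$ are regular in $z$, the former because $e\widetilde O\subset O$. So \eqref{eq-action} involves $\gamma^+$ only modulo $\fr c$.

Consider the finite-dimensional vector spaces
$$
Y=(O/\fr c)^{\Phi^+}\subset\widetilde Y=(\widetilde O/\fr c)^{\Phi^+}.
$$
The coefficients of $\gamma^+$ and $\beta^-$ which occur in \eqref{eq-action} are linear coordinates on $\widetilde Y$ and the corresponding partial derivatives. The vector $m$ is annihilated by the functions vanishing on $Y$ and by the constant vector fields along $Y$. In these terms, \eqref{eq-action} reads $(a\otimes f)m=(\Xi+\psi)m$, where $\Xi$ is the vector field with components $f\xi_{a,\alpha}(y)$, and $\psi(y)=\Res f\langle b,r_a(y)\rangle dz$.

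\begin{claim}
On $m$, the vector field $\Xi$ acts as the function $y\mapsto2\delta f(x)\langle\rho,r_a(y(x))\rangle$ on $Y$.
\end{claim}

Since $O$ is a ring, $\Xi$ is tangent to $Y$. Choose linear coordinates $(s,t)$ with $Y=\{t=0\}$, and write
$$
\Xi=\sum_iA_i\partial_{s_i}+\sum_{j,k}B_{jk}t_k\partial_{t_j}.
$$
Then $\Xi m=-\sum_jB_{jj}(s,0)m$. The sum is the trace of the differential of $\Xi$ on $\widetilde Y/Y=(\widetilde O/O)^{\Phi^+}$. At $y\in Y$, this differential is the matrix $f\cdot(\partial\xi_{a,\alpha}/\partial y_{\alpha'})(y)$, whose entries lie in $O/\fr c$. An element of the local ring $O$ acts on $\widetilde O/O$ with trace $\delta$ times its value at $x$. So the sum equals $\delta f(x)(\op{div}\xi_a)(y(x))$, and the claim follows from \eqref{eq-divergence}.

It remains to compute $\psi$ on $Y$. There $fr_a(y)$ is represented by an element of $\fr t\otimes O$, so the term $u\theta$ of \eqref{eq-b} contributes nothing. By \eqref{eq-residue}, the other term contributes $-2\delta f(x)\langle\rho,r_a(y(x))\rangle$. Hence $(\Xi+\psi)m=0$.
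\end{proof}

\subsubsection{Proof of Theorem \ref{thm-B}}
Choose a linear complement $L$ of $O$ in $K$. Let $\mathcal P\subset\C[\Op(K)]$ be the subalgebra generated by the $v_i(f)$ with $f\in L$. Restriction $\mathcal P\to\C[\Op(O)]$ is a filtered isomorphism.

The symbol of an invariant vector of $\mathbb V_O$ is an invariant function. So by Theorem \ref{thm-FF}(a) and Lemma \ref{lem-invariants}, the map
\begin{equation}\label{eq-P}
\mathcal P\longrightarrow\op{End}(\mathbb V_O),\qquad Q\longmapsto\mathsf S(Q)
\end{equation}
is an isomorphism on associated graded algebras. Hence it is a filtered isomorphism.

Let $F\in\C[\Op(K)]$ vanish on $\Op(O)$. There is a unique $Q\in\mathcal P$ with $\mathsf S(F-Q)\op{vac}=0$. For each $u\in\fr t^*\otimes O$, Proposition \ref{prop-wakimoto} gives a map $\mathbb V_O\to M_O$ sending $\op{vac}$ to $m$. It follows that $F-Q$ vanishes at $\partial+p_{-1}-u$, and therefore so does $Q$. By Lemma \ref{lem-dense}, $Q=0$.

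Thus the center acts on $\mathbb V_O$ through $\C[\Op(O)]$, and \eqref{eq-P} is the asserted isomorphism.\qed

\begin{eg}
For the cusp $O=\C+z^2\C[\![z]\!]$ we may take $\theta=dz/z^2$. If $\fr g=\fr{sl}_2$, then $\Op(O)$ consists of the operators $\partial_z^2-v(z)$ such that $v$ has a pole of order at most $4$ and no term in $z^{-3}$.
\end{eg}

\part*{The global theory}

\section{Construction of $h_X$}\label{sec-global}

In this section we prove Theorem \ref{thm-A} by localizing Theorem \ref{thm-B}. Some care is needed with symbols, because we do not know that $T^*\Bun_G$ has the expected dimension.

\subsection{Differential operators on $\Bun_G$}

\subsubsection{}\label{sec-spencer}
Let $V\to\Bun_G$ be a smooth map from an affine variety. Let $D_V$ be the ring of differential operators on $V$ twisted by half the pullback of the canonical bundle of $\Bun_G$. As in \cite[\S1.1]{BD}, the modules
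$$
\D_V:=D_V/D_V\mathcal T_{V/\Bun_G}
$$
define the twisted $\D$-module $\D$. The ring $\Gamma(\Bun_G,\D)$ is opposite to its ring of endomorphisms.

The scheme $Z_V:=T^*\Bun_G\times_{\Bun_G}V$ is cut out in $T^*V$ by the symbols of $\mathcal T_{V/\Bun_G}$. We call these the \emph{moment equations}. There is a surjection
\begin{equation}\label{eq-symbol}
\C[Z_V]\longrightarrow\op{gr}\D_V.
\end{equation}
An operator of order at most $n$ \emph{has symbol} $\sigma$ if its class in $\op{gr}_n\D_V$ is the image of $\sigma$, for every $V$.

The map \eqref{eq-symbol} is an isomorphism near any point where the moment equations form a regular sequence. Indeed, the Spencer complex $D_V\otimes\bigwedge^\bullet\mathcal T_{V/\Bun_G}$ is a filtered complex of $D_V$-modules whose associated graded is their Koszul complex. By the resulting spectral sequence, the kernel of \eqref{eq-symbol} is supported on the support of the first Koszul homology.

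\subsubsection{}\label{sec-uniformization}
Choose a finite set $S\subset X$ which contains the singular points and meets every irreducible component. Then $U=X-S$ is smooth and affine. Write $O_S$, $\widetilde O_S$ and $K_S$ for the products over $x\in S$ of the rings considered above, and put $\mathbb V_S=\bigotimes_x\mathbb V_{O_x}$.

Let $\Bun^\infty$ classify $G$-bundles on $U$ with a trivialization over $K_S$. Let $\pi:\widetilde X\to X$ be the normalization. Formal gluing \cite{BL}, applied to $X$ and to $\widetilde X$, gives
\begin{equation}\label{eq-uniformization}
\Bun_G=\Bun^\infty/G(O_S),\qquad\Bun_G(\widetilde X)=\Bun^\infty/G(\widetilde O_S).
\end{equation}

The canonical bundles of these stacks are the determinants of cohomology of the adjoint bundle on $X$ and on $\widetilde X$. Their pullbacks to $\Bun^\infty$ differ by the constant line $\det(\fr g\otimes\widetilde O_S/O_S)$. The group $G(O_S)$ has no nontrivial characters, so it acts trivially on this line.

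The Tate central extension of the loop algebra acts on the determinant of cohomology. Halving the level gives the usual action of $\widehat{\fr g}_{K_S}$ by twisted differential operators on $\Bun^\infty$ \cite{BD}. By the previous paragraph, it is compatible with the twist on $\Bun_G$.

\subsubsection{}
We can now apply the localization construction of \cite[\S1.2]{BD}. Suppose that $V$ is lifted to $\Bun^\infty$, which is possible \'etale locally, and let $E$ be the universal bundle. Then
\begin{equation}\label{eq-coinvariants}
\D_V=(\C[V]\otimes\mathbb V_S)\big/\fr g_E(V\times U)\cdot(\C[V]\otimes\mathbb V_S).
\end{equation}
The PBW filtration induces the order filtration. On symbols, the quotient map is given by restricting a Higgs field to the discs at $S$. (This fixes the sign in Serre duality.)

Endomorphisms of $\mathbb V_S$ act on \eqref{eq-coinvariants}. So Theorem \ref{thm-B} yields a filtered homomorphism
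\begin{equation}\label{eq-hS}
h_S:\C[\Op(O_S)]\longrightarrow\Gamma(\Bun_G,\D).
\end{equation}
By Theorem \ref{thm-FF}(a), the symbol of $h_S(F)$ is the pullback of $\sigma(F)$ along $T^*\Bun_G\to\Hitch(X)\to\Hitch(O_S)$.

\subsection{Descent to $\Op(X)$}

\subsubsection{}
The next statement concerns only the smooth curve $U$, and is standard.

\begin{lem}\label{lem-ward}
Let $\chi_0\in\Op(U)$ and $f\in\bigoplus H^0(U,\omega_X^{1-d_i})$. Let $F$ be the function $\chi\mapsto\Res\langle f,\chi-\chi_0\rangle$ on $\Op(K_S)$. Then $\mathsf S(F)$ acts by zero on \eqref{eq-coinvariants}.
\end{lem}
\begin{proof}
Let $\mathcal V$ be the bundle of critical vacuum vertex algebras on $V\times U$, twisted by $E$. A section $s$ of $\mathcal V\otimes\Omega_U$ acts on $\C[V]\otimes\mathbb V_S$ by the sum $Y(s)$ of the residues of its fields at the punctures. The bundle of centers in $\mathcal V$ is not affected by the twist, and it is the bundle of functions on jets of opers. So $\mathsf S(F)$ has the form $Y(s)$.

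The Ward identities say that the image of any $Y(s)$ is zero in \eqref{eq-coinvariants}; see \cite[Chapters 9 and 10]{FB}. We recall the argument, to make clear that it applies over the base $V$. If $s$ has PBW order at most $1$, then $Y(s)$ is the action of an element of $\fr g_E(V\times U)$, by the residue theorem. Suppose $s$ has order $n\ge2$. Since $U$ is affine, $s$ is, up to an exact section, the residue along the diagonal of a section of
$$
(\mathcal V_{\le1}\otimes\Omega_U)\boxtimes(\mathcal V_{\le n-1}\otimes\Omega_U)
$$
with poles on the diagonal. Expand this section at the punctures in the two possible orders. This expresses $Y(s)$, on any given vector, as a finite sum of products whose left factors are operators $Y(s')$ with $s'$ of order less than $n$. We conclude by induction.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm-A}}
Take $\chi_0\in\Op(X)$ as origin. Then $\C[\Op(O_S)]$ is the symmetric algebra of
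$$
\bigoplus_i\omega_X^{1-d_i}\otimes K_S/O_S.
$$
The quotient of this space by the sections over $U$ is $\bigoplus H^1(X,\omega_X^{1-d_i})=\Hitch(X)^*$. So by Lemma \ref{lem-ward}, the map $h_S$ factors through the surjection $\C[\Op(O_S)]\to\C[\Op(X)]$. This defines $h_X$.

Enlarging $S$ does not change the operators attached to the old points, so $h_X$ does not depend on $S$. If $F$ has degree $n$, then $h_X(F)$ has order at most $n$ and has the asserted symbol. It remains to show that this symbol is nonzero in $\op{gr}\D_V$ for some $V$.

Choose $a\in\Hitch(X)$ with $\sigma(F)(a)\ne0$. Since $G$ is adjoint, the Kostant section provides a Higgs bundle $(E,\varphi)$ over $a$ whose Higgs field is regular at every point. The differentials $dP_i(\varphi)$ identify the centralizer of $\varphi$ in $\fr g_E$ with $\bigoplus\omega_X^{1-d_i}$. By \eqref{eq-vanishing}, the pair $(E,\varphi)$ has no infinitesimal automorphisms.

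At a point of $Z_V$ over $(E,\varphi)$, the cokernel of the differential of the moment equations is dual to the space of these automorphisms. So the equations form a regular sequence there, and \eqref{eq-symbol} is an isomorphism nearby. The symbol does not vanish at this point, which proves the theorem.\qed

\section{How large is the nilpotent cone?}\label{sec-cone}

In this section we prove \eqref{eq-dimension}. A nilpotent Higgs field lies in a Borel reduction on $\widetilde X$. The excess dimension comes from the position of this reduction relative to the singular points.

\subsection{Borel reductions on the normalization}

\subsubsection{}\label{sec-modality}
The \emph{modality} of an algebraic group action is the maximum of $\dim Z-d$, taken over the irreducible invariant locally closed subsets $Z$ whose orbits all have the same dimension $d$. It is zero exactly when there are finitely many orbits, and it is additive in products.

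The congruence subgroup of level $\fr c$ lies in $G(O)$, and it acts transitively on the fibers of $\B(\widetilde O)\to\B(\widetilde O/\fr c)$. Accordingly, we define $\op{mod}_G(x)$ as the modality of $G(O/\fr c)$ on $\B(\widetilde O/\fr c)$. Put
$$
A=\prod_xO_x/\fr c_x,\qquad\widetilde A=\prod_x\widetilde O_x/\fr c_x,\qquad\mu=\sum_x\op{mod}_G(x).
$$
Then $\mu$ is the modality of $G(A)$ on $\B(\widetilde A)$.

\subsubsection{}
Let $\mathcal Y$ be the stack of pairs $y=(E,E_B)$, where $E$ is a $G$-bundle on $X$ and $E_B$ is a reduction of $\pi^*E$ to $B$. By \eqref{eq-uniformization}, it is a fiber bundle over $\Bun_B(\widetilde X)$ with fiber $G(\widetilde A)/G(A)$. Hence it is smooth, and
\begin{equation}\label{eq-dimY}
\dim_y\mathcal Y=\dim\Bun_G+\chi(\widetilde X,(\fr g/\fr b)_{E_B}).
\end{equation}
The natural map
$$
q:\mathcal Y\longrightarrow G(A)\backslash\B(\widetilde A)
$$
is a base change of $\Bun_B(\widetilde X)\to\op{pt}/B(\widetilde A)$. So it is smooth, and it is surjective on the preimage of each component of $\Bun_B(\widetilde X)$.

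Let $\mathcal N_y\subset H^0(X,\fr g_E^*\otimes\omega_X)$ be the space of Higgs fields which annihilate $\fr b_{E_B}$ at the generic points of $X$. They are nilpotent. Conversely, every nilpotent Higgs field on $E$ lies in some $\mathcal N_y$. Indeed, $E$ is generically trivial by Steinberg's theorem. A nilpotent element of a split semisimple Lie algebra lies in a rational Borel subalgebra, and a generic reduction extends over $\widetilde X$.

\subsection{The upper bound}

\begin{lem}\label{lem-conormal}
Let $o$ be a $G(A)$-orbit, and let $y$ be a point of the smooth stack $\mathcal Y_o=q^{-1}(o)$. Then $\mathcal N_y$ annihilates the image of $T_y\mathcal Y_o$ in $H^1(X,\fr g_E)$.
\end{lem}
\begin{proof}
Consider a first order deformation of $y$ inside $\mathcal Y_o$. It is trivial over the affine curve $U$. Over $O_S$, trivialize the deformation of $E$. The deformation of $E_B$ becomes a tangent vector to $\B(\widetilde O_S)$. By hypothesis it comes from $\fr g\otimes O_S$ modulo the conductor, and the remainder comes from $\fr g\otimes\prod\fr c_x$. So the deformation of the pair is trivial over $O_S$ as well.

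The deformation is therefore obtained by regluing with a section of $\fr b_{E_B}$ over $K_S$. The residue pairing of such a section with an element of $\mathcal N_y$ is zero.
\end{proof}

\subsubsection{}
We use the following fact, as in \cite{Gi}. If $f:Y\to V$ is a map of smooth varieties, then the covectors $\varphi\in T^*_{f(y)}V$ with $df_y^*\varphi=0$ form an isotropic constructible subset of $T^*V$. In particular its dimension is at most $\dim V$.

By Rosenlicht's theorem, $\B(\widetilde A)$ is a finite union of invariant locally closed subsets $Z$ with geometric quotients $Z\to Q$. We have $\dim Q\le\mu$. Fix a chart $V\to\Bun_G$ and a finite type chart $Y$ of $q^{-1}(Z)\times_{\Bun_G}V$.

The pairs $(y,\varphi)$ with $y\in Y$ and $\varphi\in\mathcal N_y$ have constructible image in $Q\times T^*V$. By Lemma \ref{lem-conormal}, the fibers of this image over $Q$ have dimension at most $\dim V$. So its projection to $T^*V$ has dimension at most $\dim V+\mu$. Countably many such projections cover the complex points of $\Nilp\times_{\Bun_G}V$. Hence $\dim\Nilp\le\dim\Bun_G+\mu$.

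\subsection{The lower bound}

\subsubsection{}
Restrict $\mathcal Y$ to a component of $\Bun_B(\widetilde X)$ on which every positive root has degree at least $2$ on every component of $\widetilde X$. Then $(\fr g/\fr b)_{E_B}$ has no sections, and $\fr b^\perp_{E_B}\otimes\Omega_{\widetilde X}$ is globally generated.

Let $\fr q$ be the image of $\fr g_E$ in $\pi_*(\fr g/\fr b)_{E_B}$. Its colength is the codimension $c(y)$ of the orbit $q(y)$ in $\B(\widetilde A)$. By duality, $\mathcal N_y=\op{Hom}(\fr q,\omega_X)=H^1(X,\fr q)^*$. Since $H^0(X,\fr q)=0$, we get
\begin{equation}\label{eq-dimN}
\dim\mathcal N_y=c(y)-\chi(\widetilde X,(\fr g/\fr b)_{E_B}).
\end{equation}

\subsubsection{}
Choose $Z\subset\B(\widetilde A)$ which realizes the modality, so that $c(y)-\op{codim}Z=\mu$ on $q^{-1}(Z)$. By \eqref{eq-dimY} and \eqref{eq-dimN}, the stack of pairs $(y,\varphi)$ with $q(y)\in Z$ and $\varphi\in\mathcal N_y$ has dimension $\dim\Bun_G+\mu$.

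Since $\pi_*\Omega_{\widetilde X}\subset\omega_X$, the space $\mathcal N_y$ contains $H^0(\widetilde X,\fr b_{E_B}^\perp\otimes\Omega_{\widetilde X})$. So a general $\varphi\in\mathcal N_y$ is regular nilpotent at the generic points of $X$, and then it determines $E_B$. On this open substack the map to $\Nilp$ is injective on points and bijective on automorphism groups. Hence $\dim\Nilp\ge\dim\Bun_G+\mu$, which proves \eqref{eq-dimension}.\qed

\section{Recovering the smooth picture on nodal curves}\label{sec-stable}

In this section we prove the remaining assertions of Theorem \ref{thm-C}. We then let the curve vary.

\subsection{Flatness}

\begin{prop}\label{prop-flat}
Suppose $\mu=0$. Then the moment equations form a regular sequence, the Hitchin map is flat, and $\D$ is flat over $\C[\Op(X)]$. Moreover $\op{gr}\mathcal M_\chi=\mathcal O_{\Nilp}$ for every $\chi\in\Op(X)$.
\end{prop}
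\begin{proof}
Take a chart $V$ on which $\mathcal T_{V/\Bun_G}$ is free, of rank $r$. Lift the Hitchin Hamiltonians from $Z_V$ to homogeneous functions on $T^*V$. Together with the moment equations, they define a map
$$
T^*V\longrightarrow\C^r\times\Hitch(X)
$$
whose target has dimension $\dim V$. By \eqref{eq-dimension}, its zero fiber has dimension $\dim V$. Scaling contracts $T^*V$ into the zero fiber, so no fiber has larger dimension. The source and target are smooth, so the map is flat. This gives the first two assertions.

By \S\ref{sec-spencer}, we now have $\op{gr}\D_V=\C[Z_V]$, which is flat over $\op{gr}\C[\Op(X)]$. Hence $\D_V$ is flat over $\C[\Op(X)]$. The ideal $\fr m_\chi$ is generated by affine coordinates whose symbols form a regular sequence in $\C[Z_V]$. Their filtered Koszul complex gives the last assertion.
\end{proof}

It follows that $\mathcal M_\chi$ is holonomic with characteristic cycle $[\Nilp]$. It is nonzero on every component, because $\Nilp$ contains the zero section.

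\subsection{Which singularities have modality zero?}
By a theorem of Kashin \cite{Ka}, the group $B$ has finitely many orbits on $\fr n$ exactly in types $A_1$, $A_2$, $A_3$, $A_4$ and $B_2$. By \cite{Py}, the same holds for the dual representation $\fr g/\fr b$.

\begin{prop}
A node has modality zero for every $G$. If $G$ is not of one of these five types, every other singular point has positive modality.
\end{prop}
\begin{proof}
For a node, the orbits are those of $G$ on $\B\times\B$, and they are finite in number. Any other singular point falls under one of three cases.
\begin{itemize}
\item There are at least three branches. Then $\B(\widetilde O)$ maps onto $\B^3$, equivariantly for $G(O)\to G$. Since $G$ has rank at least $2$, we have $3\dim\B>\dim G$.
\item Some branch is singular. Its ring is contained in $\C+z^2\C[\![z]\!]$. So $\B(\widetilde O)$ maps onto the tangent bundle $\B(\C[z]/z^2)$, equivariantly for $G(O)\to G$. The $G$-orbits on the tangent bundle correspond to the $B$-orbits on $\fr g/\fr b$.
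\item There are two branches, which are smooth and tangent. In suitable coordinates, the two components of every element of $O$ agree modulo $z^2$. With $R=\C[z]/z^2$, the set $\B(\widetilde O)$ maps onto $\B(R)^2$, equivariantly for $G(O)\to G(R)$. The $G(R)$-orbits over the diagonal of $\B^2$ correspond to the $B$-orbits on $\fr g/\fr b$.
\end{itemize}
In each case there are infinitely many orbits.
\end{proof}

This completes the proof of Theorem \ref{thm-C}.

\begin{eg}
For an ordinary cusp, $\op{mod}_G(x)$ is the modality of $B$ on $\fr g/\fr b$. So if $X$ is singular and has only ordinary cusps, its nilpotent cone for $\op{PGL}_n$ has the expected dimension if and only if $n\le5$. More generally, none of the five types can be removed from Theorem \ref{thm-C}.
\end{eg}

\subsection{Varying the curve}
Let $\mathcal X\to M$ be a family of stable curves over a smooth variety, for example an \'etale chart of $\overline{\mathcal M}_g$. By \eqref{eq-vanishing}, the opers on the fibers form an affine bundle $\Op(\mathcal X/M)$ over $M$.

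\begin{cor}\label{cor-family}
There is a unique homomorphism of $\mathcal O_M$-algebras from functions on $\Op(\mathcal X/M)$ to relative twisted differential operators on $\Bun_G(\mathcal X/M)$ which restricts to $h_X$ on every fiber $X$.
\end{cor}
\begin{proof}
By Proposition \ref{prop-flat}, the moment equations form a regular sequence on each fiber. So the terms of the order filtration on the relative module $\D_V$ are coherent and flat over $M$. Since $M$ is reduced, an operator which vanishes on every closed fiber is zero. This proves uniqueness, and allows us to work \'etale locally on $M$.

Choose disjoint sections $S'$ of the smooth locus of $\mathcal X$ which meet every component of every fiber, together with formal coordinates along them. The construction of \eqref{eq-hS} uses only the action of the loop algebra on the determinant of cohomology. It therefore applies at $S'$ in the family. It gives a homomorphism from $\mathcal O_M\otimes\C[\Op(O_{S'})]$ to relative operators.

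On a fiber $X$, this homomorphism is restriction to $\Op(X)$ followed by $h_X$, as one sees by taking $S\supset S'$ in \S\ref{sec-uniformization}. The restriction map to functions on $\Op(\mathcal X/M)$ is surjective, because $\Hitch(X)\to\Hitch(O_{S'})$ is injective on each fiber. An element of its kernel gives an operator which vanishes on every fiber, and hence vanishes.
\end{proof}

\end{document}
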